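# Insulator–Conductor and Conductor–Conductor Coexistence in a Two-Dimensional Neutral Classical Coulomb Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the sine-Gordon representation, we prove that a two-dimensional neutral Coulomb gas can have a first-order line which passes the end of the insulating region and continues inside the conducting phase. Short distances are regularized by a mesh and a core energy. For any $T_1<1/4$ and a large core energy, the density jumps along a continuous curve $z_c(T)$. The dense phase is a conductor along the whole curve. The dilute phase is an insulator, up to coexistence, for $T\le T_1$, and a conductor on the high-temperature part of the curve. Two distinct plasmas therefore coexist. This topology was predicted by generalized renormalization-group equations and by a third-order sine-Gordon expansion. Here it is obtained without truncation.

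PACS numbers: 05.70.Fh; 64.60.-i; 05.20.Jj.

The two-dimensional neutral classical Coulomb gas (2DNCCG) is the standard model of vortices in superfluid films, superconducting films and Josephson arrays. Its dilute part is well understood. At small fugacity $z$, heating turns an insulator of bound pairs into a conductor through the Berezinskii–Kosterlitz–Thouless (BKT) transition, on a line starting at the reduced temperature $T=1/4$. The insulating phase and this line have been constructed rigorously for lattice gases [1–3]. Screening has been proved at weak coupling [4].

At larger fugacity the picture is disputed. Minnhagen and Wallin [5] predicted that the BKT line ends on a first-order line which continues into the conducting phase. Debye–Hückel–Bjerrum theory [6] and the Gaussian approximation to the sine-Gordon (sG) theory [7] predict instead that the first-order line stops at a tricritical point, where the BKT line ends. Lu and Kim [8] corrected the Gaussian approximation to third order in an optimized expansion. They recovered the topology of Ref. [5], with a region of two coexisting plasmas. Simulations find or miss a first-order line according to the short-distance interaction [9].

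None of these calculations decides whether two plasmas can really coexist. In particular, Ref. [8] keeps only the terms linear in $z$, and this truncation is not controlled. For $g=1/(4T)<1$ and small squared trial mass $m$, its first- and second-order potentials behave as $m/8\pi-2zm^g$ and $m/16\pi-2z(1-g)m^g$. As $z\to0$, the second minimum is shallower than the first by the factor $[(1-g)2^g]^{1/(1-g)}<1$. The first is an upper bound on the exact potential, so the correction here moves away from the exact value.

In this paper we prove the disputed topology for an explicit regularization, which differs from the sharp momentum cutoff of Refs. [7,8]. The density jump comes from the entropic mechanism of Ref. [10]. The main difficulty is to show that the dilute phase insulates at coexistence, where it contains arbitrarily large conducting droplets. The closest results we know [11] treat independent or finite-range dependent disorder, which does not cover these droplets. We give a multiscale argument that needs only a Peierls bound on their boundaries. It combines an inequality for lattice Gaussians [12] with the scale-by-scale removal of isolated clusters familiar from Ref. [13].

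Let particles of charge $q_i=\pm1$ move in a torus of side $N=2^k$. The torus carries a unit square mesh with nodes $v$, edges $e$ and closed cells $c$. Each particle shares its charge among the corners of its cell:
$$Q_v=\sum_iq_ih(x_i-v),\qquad h(x)=(1-|x_1|)_+(1-|x_2|)_+ .$$
The partition function is the sum over neutral configurations
$$Z=\sum_n\frac{z^n}{n!}\sum_{\{q_i\}}\int d^{2n}x\,\exp\Big\{-\frac{\beta^2}{2}\big(Q,(G+\lambda)Q\big)\Big\},\qquad\beta^2=\frac{2\pi}{T}.\tag{1}$$
Here $G$ is the inverse of minus the mesh Laplacian on functions of zero sum, and $\lambda\ge0$ is the core energy. Distant charges interact through $-q_iq_j\ln r$. A Gaussian transformation gives the sG form
$$Z=\Big\langle\exp\Big\{2z\int\cos\Phi(x)\,d^2x\Big\}\Big\rangle_0,\qquad\Phi(x)=\sum_vh(x-v)(\phi_v+\psi_v).\tag{2}$$
In the free average $\langle\cdot\rangle_0$, the field $\phi$ has the action $\sum_e(\nabla_e\phi)^2/2\beta^2$ and is taken modulo a global shift by $2\pi$. The $\psi_v$ are independent centered Gaussians of variance $\lambda\beta^2$.

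The limit $p=\lim N^{-2}\ln Z$ exists. To see this, let $Z_L'$ belong to an open box of $L\times L$ nodes. Cutting the torus into neutral boxes raises the energy in Eq. (1), so $Z_N\ge(Z'_L)^{N^2/L^2}$. Conversely, Jensen's inequality for the $2L$ edges that close a box into a torus gives $Z_L\le e^{O(L\ln L)}Z_L'$. The function $p$ is convex in $z$ and in $\beta^2$, and is jointly continuous. The density is $\rho=z\,\partial_zp$.

We distinguish the phases by the fractional-charge criterion of Ref. [1]. The Boltzmann factor for inserting charges $\pm\frac12$ at nodes $a,b$ is
$$C_{ab}=\big\langle\cos\tfrac12(\Phi_a-\Phi_b)\big\rangle .$$
The gas is a *conductor* if $\liminf_NC_{ab}$ is bounded below by a positive constant, uniformly in $a,b$. It is an *insulator* if $\limsup_NC_{ab}$ decays at least as a power of $|a-b|$. Put
$$\sigma^2=\beta^2(\lambda+\tfrac18),\qquad\ell=\ln\sigma .$$

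**Theorem.** *There is an absolute constant $T_0$, and for each $T_1<1/4$ a constant $\sigma_0$, such that the following hold for every $\lambda\ge0$.*

*(a) If $\sigma\ge\sigma_0$, the density jumps at a fugacity $z_c(T)$ which is continuous in $T$ and satisfies $|z_c-\ell/2|\le3\ln\ell$. One has $\rho/2z\le\varepsilon'$ for $z<z_c$ and $\rho/2z\ge1-\varepsilon'$ for $z>z_c$, where $\varepsilon'\to0$ as $\sigma\to\infty$.*

*(b) If $\sigma\ge\sigma_0$ and $z>z_c$, then $\liminf_NC_{ab}\ge1/4$.*

*(c) If $\sigma\ge\sigma_0$, $T\le T_1$ and $0<z<z_c$, then $\limsup_NC_{ab}\le K|a-b|^{-\gamma'}$. The constants $K$ and $\gamma'>0$ depend only on $T_1$.*

*(d) If $T\ge T_0$, the gas is a conductor for every $z>0$.*

Below, $K$ denotes constants that may change from line to line. They are absolute, except that in the proof of (c) they may depend on $T_1$.

The proof uses three general tools. The first is a pair of correlation inequalities. Let $u$ be a real linear function of $(\phi,\psi)$ that is unchanged by constant shifts of $\phi$, and put $F(u)=\langle e^{iu}\rangle$. By the Ginibre inequalities for the sG measure [14], $F(u)$ does not decrease when the fugacity is raised in any region. Nor does it decrease when a sum of squares of such functions is added to the action. In particular, $F(u)\ge e^{-\langle u^2\rangle_0/2}$. Moreover,
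$$F(u+v)\ge F(u)^2F(v)^2.\tag{3}$$
To prove Eq. (3), as in Ref. [12], write two replicas as $A\pm B$. The free fields $A,B$ are independent and identically distributed, and their weight $\exp\{4z\int\cos A\cos B\}$ is a positive semidefinite kernel. The Cauchy–Schwarz inequality for $e^{i(u+v)}$ and $e^{i(u-v)}$ gives $F(u)^2F(v)^2\le F(u+v)F(u-v)$, and $F\le1$.

The second tool is the chessboard estimate [15]. Given the fields on two opposite mesh lines, the two halves of the torus are independent mirror copies, so the measure is reflection positive. Tile the torus by cells or by dominoes. For an event in one tile, take the probability that its reflected copy occurs in every tile, and call its root of order the number of tiles the *weight* of the event. The estimate says that events in distinct tiles occur together with probability at most the product of their weights.

Call a random set of *defect* cells *$\varepsilon$-sparse* if any $n$ given cells are all defects with probability at most $\varepsilon^n$. Suppose each defect is witnessed by one of a bounded number of cell or domino events, whose weights tend to zero. Then the defects are $\varepsilon$-sparse with $\varepsilon\to0$. Indeed, one sums over the witnesses and applies the chessboard estimate to the tiling used most often.

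The third tool describes sparse defects. Defects that touch at least at a corner form clusters. An *island* is an outermost cluster together with all that it encloses. The remaining cells form the *sea*.

**Lemma 1.** *Let $\varepsilon$ be small. With probability tending to one as $N\to\infty$, no cluster has more than $\ln N$ cells, the sea is connected through edges, and the islands cover at most $\sqrt\varepsilon N^2$ cells. A given point lies in an island of diameter at least $r\ge1$ with probability at most $(K\varepsilon)^{r/2}+o(1)$.*

*Proof.* At most $K^n$ connected sets of $n$ cells contain a given cell. Each encloses an area at most $n^2$ and has diameter at most $2n$. A union bound therefore gives everything except the area estimate.

Let $n_i$ be the cluster sizes and $t=1/\ln N$. If all $n_i\le\ln N$, then $e^{t\sum n_i^2}\le\prod_i(1+tn_i^2e^{n_i})$. Expanding the product, its mean is at most
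$$\exp\Big\{tN^2\sum_nn^2(Ke\varepsilon)^n\Big\}\le e^{K'\varepsilon tN^2}.$$
Markov's inequality gives $\sum n_i^2\le\sqrt\varepsilon N^2$ with probability tending to one. ∎

We now prove (a). Take $\ell$ large and $0<z\le\ell$, and put $R=\ell^4$, $\delta=\ell^{-1/2}$. For a cell $c$, let $m_c=\int_c\cos\Phi$, and let $g_c$ be the largest $|\nabla_e\Phi|$ on its edges. Then
$$|m_c|\le6g_c^{-1/2}.\tag{4}$$
This is trivial for $g_c<4$. Otherwise, suppose the steepest edge is horizontal. The horizontal slope is affine in the vertical coordinate, and its modulus is below $g_c^{1/2}$ on a set of length at most $4g_c^{-1/2}$. Elsewhere the horizontal integral is at most $2g_c^{-1/2}$ in modulus.

Call $c$ *steep* if $g_c\ge3R$, and *flat* otherwise. A flat cell is *dense* if $m_c\ge1-\delta$, and *marginal* otherwise. By Eq. (4), $|2zm_c|\le12/\ell$ whenever $g_c\ge R$.

Since $G\ge1/8$, the free node field $\Phi_v$ contains as an independent summand a family of independent Gaussians of variance $\sigma^2$. Hence, on any forest of $k$ edges, the free probability that all $|\nabla_e\Phi|<3R$ is at most $(3R/\sigma)^k$.

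For a lower bound on $Z$, restrict all $|\Phi_v|$ to be at most $\ell^{-1/2}$. The nonconstant Fourier modes have variances between $\sigma^2$ and $8\sigma^2/\hat k^2$, where $\hat k^2$ is the Laplacian eigenvalue. The mean of $\ln(8/\hat k^2)$ is bounded, so $Z^{1/N^2}\ge e^{2z}/(K\sigma\sqrt\ell)$. Eq. (1) also gives $Z\ge1$. Therefore
$$Z^{1/N^2}\ge\big[e^{2z}/(K\sigma\sqrt\ell)\big]^s\qquad(0\le s\le1).\tag{5}$$

For large $N$, these estimates bound the $N^2$-th root of the probability of each reflected pattern:

| Pattern | $s$ in Eq. (5) | Bound |
|---|---|---|
| all cells flat | $0$ | $KRe^{2z}/\sigma$ |
| all cells steep | $1$ | $K\sqrt\ell\,\sigma e^{-2z}$ |
| all cells marginal | $1-\delta$ | $KR\sqrt\ell\,\sigma^{-\delta}$ |
| reflected flat–steep domino | $1/2$ | $KR\sqrt\ell\,\sigma^{-1/4}$ |

In the last pattern, pairs of flat columns alternate with pairs of steep columns. The interaction factor is then at most $Ke^z$ per cell, while the flat cells contain a forest of $(3N-1)N/4$ edges.

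The last two bounds tend to zero as $\sigma\to\infty$, uniformly in $z\le\ell$. Declare as defects the marginal cells and the cells of flat–steep dominoes. They are $\varepsilon$-sparse with $\varepsilon\to0$, and the sea is either entirely dense or entirely steep. By Lemma 1, with probability tending to one, $\bar m=N^{-2}\sum_cm_c$ satisfies
$$\bar m\le\varepsilon'\quad\text{or}\quad\bar m\ge1-\varepsilon',\qquad\varepsilon'=\delta+6\ell^{-2}+2\sqrt\varepsilon .$$

The fugacity is conjugate to $2N^2\bar m$. By Chernoff's bound, $2\bar m$ concentrates on the interval between the one-sided derivatives of $p$. Thus, wherever $p$ is differentiable, $\partial_zp/2$ avoids the interval $(\varepsilon',1-\varepsilon')$. The first row of the table excludes a dense sea for $z\le\ell/2-3\ln\ell$. The second excludes a steep sea for $\ell/2+3\ln\ell\le z\le\ell$. The monotone function $\partial_zp/2$ must therefore jump across this interval at a single point $z_c$ in between.

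This point is the unique minimizer of the convex function $p(T,z)-z$, so it is continuous in $T$. This proves (a). It also shows that, with probability tending to one, the sea is steep for $z<z_c$ and dense for $z_c<z\le\ell$.

Statement (b) follows quickly. By Eq. (4) and compactness, for small $\delta$ the field on a dense cell stays within $\pi/3$ of one multiple of $2\pi$. All cells of a dense sea select the same multiple. If $a$ and $b$ lie in the sea, then $\cos\frac12(\Phi_a-\Phi_b)\ge\frac12$. Lemma 1 gives $\liminf_NC_{ab}\ge1/4$ for $z_c<z\le\ell$, and monotonicity extends this to $z>\ell$.

We turn to (c). The first step removes the cosine interaction from the sea, by splitting each Boltzmann factor into a Gaussian part and a rare remainder, in the spirit of Ref. [16].

Put $\beta_1^2=2\pi/T_1>8\pi$, so that $\beta\ge\beta_1$. Introduce a variable $s_e$ on each edge, and replace the edge action by
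$$\frac{s_e^2}{2(\beta^2-\beta_1^2)}+\frac{\xi_e^2}{2\beta_1^2},\qquad\xi_e=\nabla_e\phi-s_e ,$$
with $s_e=0$ if $\beta=\beta_1$. This does not change the law of $\phi$. Given $\psi$ and $s$, the weight of $\phi$ is
$$\prod_ce^{-E_c+2zm_c},\qquad E_c=\sum_{e\subset c}\frac{\xi_e^2}{4\beta_1^2}.$$

Call $c$ *admissible* if $|s_e+\nabla_e\psi|\ge2R$ on one of its edges. This property does not involve $\phi$. For an admissible cell,
$$2zm_c\ge-(12+E_c)/\ell .$$
Indeed, if all $|\xi_e|\le R$ on $c$, then $g_c\ge R$ and Eq. (4) applies. Otherwise $E_c/\ell\ge R^2/(4\beta_1^2\ell)\ge2z$ for large $\ell$.

Attach independent uniform variables $U_c\in[0,1]$ to the cells. Call $c$ *clear* if it is admissible and
$$U_c\le\exp\{-(12+E_c)/\ell-2zm_c\}.$$
Now condition on $\psi$, $s$ and the set of clear cells. Each clear cell contributes to the weight of $\phi$ a constant times the Gaussian factor $e^{-(1+1/\ell)E_c}$. Every other cell contributes a function of its four corner values that is invariant under their common shift by $2\pi$.

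A steep cell with $E_c\le\sqrt\ell$ and $U_c\le1-25/\sqrt\ell$ is clear. Add to the defects all steep cells that violate one of these conditions. The enlarged measure is still reflection positive, and the event $U_c>1-25/\sqrt\ell$ has weight $25/\sqrt\ell$. In the free measure, the $2N^2$ variables $\xi_e$ have covariance at most $\beta_1^2$, so $\langle e^{\sum E_c/2}\rangle_0\le2^{N^2}$. Using $Z\ge1$, a steep cell with $E_c>\sqrt\ell$ thus has weight at most $Ke^{-\sqrt\ell/2}$.

The enlarged set of defects is again $\varepsilon$-sparse with $\varepsilon\to0$. For $z<z_c$, with probability tending to one, its sea is entirely clear.

The second step is a comparison with centered Gaussians. Put
$$\mathcal E(f)=\frac{1+1/\ell}{\beta_1^2}\sum_e(\nabla_ef)^2,\qquad u(f)=\tfrac12(f_a-f_b).$$
Let $H$ be a closed additive group of node functions containing the constant $2\pi$. Write $\Gamma(H)$ for the mean of $e^{iu}$ under the weight $e^{-\mathcal E/2}$, with Haar measure on $H$ modulo constants. The next lemma is a version of the inequalities of Ref. [12].

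**Lemma 2.** *On any coset of $H$, and with any real linear term added to $\mathcal E$, one has $|\langle e^{iu}\rangle|\le\Gamma(H)$. Consequently $\Gamma(H)\le\Gamma(H')$ if $H'\subset H$.*

*Proof.* Translating a coset to $H$ produces a linear term. For a complex linear function $w$ and a class $A\in H/2H$, put
$$\Theta(w)=\int_He^{-\mathcal E(f)/2+w(f)}df,\qquad\Theta_A(w)=\int_Ae^{-\mathcal E(f)/4+w(f)/2}df .$$
The change of variables $(f,f')\mapsto(f+f',f-f')$ gives
$$\Theta(w)\Theta(w')=k\sum_A\Theta_A(w+w')\Theta_A(w-w')$$
with a constant $k>0$. For real $t$, therefore,
$$|\Theta(t+iu)|\,\Theta(0)\le k\sum_A|\Theta_A(t+iu)|^2=\Theta(t)\Theta(iu).$$
This is the first claim. The second follows by conditioning on the coset of $H'$. ∎

Call a region *pinned* for $f$ if $f$ takes a single value in $2\pi\mathbb Z$ on its nodes. Adding to $\phi$ a function pinned on every non-clear cell changes only the Gaussian factors. So, conditionally on its coset modulo these functions, $\phi$ is a Gaussian of the kind in Lemma 2. Let $H_0$ be the smaller group of functions pinned on every island. Both parts of the lemma give
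$$C_{ab}\le\mathbb E\,\Gamma(H_0)+o(1).\tag{6}$$
On the exceptional event, of probability $o(1)$, we take the set of islands to be empty.

The third step releases the pinned regions one scale at a time. Fix $\kappa$ with $2<\kappa<\beta_1^2/4\pi$; this is where $T_1<1/4$ is used. Put
$$\gamma=\frac{\kappa-2}{2},\qquad\alpha=\frac{\gamma}{5+\gamma},\qquad M_j=L_j^{\alpha},\qquad L_{j+1}=M_jL_j,\qquad\nu_j=L_j^{-\gamma}=M_j^{-5-\gamma}.$$
We choose $L_0$ large, and then $\sigma_0$ large. It suffices to treat $|a-b|\ge4L_1$. Define $J$ by $4L_{J+1}\le|a-b|<4L_{J+2}$, and write $D(x,r)$ for a closed disc.

At stage $j$ we shall have the following data.

- There is a disjoint family of pinned regions. Each is an original island or a disc of radius at most $L_j$.
- The set $S_j$ of *seeds* consists of the boundary nodes of these islands and the centers of these discs.
- There is a family of *floating* discs. Those created at step $i<j$ have radius $11L_i$, and their centers are more than $L_{i+1}$ apart.

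The group $H_j$ consists of the functions that are pinned on the pinned regions and constant on each floating disc. At stage $0$ there are only the islands. The next lemma shows that floating discs barely change the electrostatics.

**Lemma 3.** *At stage $j$, for every node $x$, there is a function $w_x$ which equals $1$ on $D(x,11L_j)$, vanishes outside $D(x,L_{j+1}/4)$, is constant on each floating disc, and satisfies $1/\mathcal E(w_x)\ge2\kappa\ln M_j$.*

*Proof.* Enlarge the floating discs of step $i$ to radius $12L_i$. Let $d_j$ be the path distance when travel inside the enlarged discs of steps $i<j$ is free. We claim that
$$d_j(x,y)\ge k_j|x-y|-L_j,\qquad k_0=1,\quad k_{i+1}=k_i-50/M_i .$$
A path for $d_{i+1}$ may be taken to visit each disc of step $i$ at most once. Suppose it visits $n$ of them. Let $\Sigma$ be the sum of the Euclidean distances between the ends of the $n+1$ remaining legs. Then $n\le1+2\Sigma/L_{i+1}$ and $|x-y|\le\Sigma+24nL_i$. By induction, its length is at least
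$$k_i\Sigma-(n+1)L_i\ge(k_i-50/M_i)|x-y|-26L_i ,$$
which proves the claim.

Fix a small $\eta>0$, and take $L_0$ so large that all $k_j\ge1-\eta$. Put $r_1=L_j/\eta$ and $r_2=L_{j+1}/8$. Define
$$\bar w(y)=\frac{\ln(r_2/d_j(x,y))}{\ln(r_2/r_1)},$$
truncated to $[0,1]$. The function $d_j(x,\cdot)$ is 1-Lipschitz, is at most $|x-y|$, and is at least $(1-2\eta)|x-y|$ when $|x-y|\ge r_1$. Hence, for large $L_0$,
$$\int|\nabla\bar w|^2\le\frac{2\pi(1+K\eta)}{\ln M_j}.$$
Let $w_x(v)$ be the mean of $\bar w$ over the unit square centered at $v$. By Jensen's inequality, $\sum_e(\nabla_ew_x)^2\le\int|\nabla\bar w|^2$. Since $\kappa<\beta_1^2/4\pi$, small $\eta$ and large $\ell$ give the energy bound. The other properties are immediate. ∎

For $j<J$, abbreviate $L=L_j$, $L'=L_{j+1}$ and $M=M_j$. Call a seed $x$ *isolated* if it is farther than $2L_J$ from $a$ and $b$, and no seed $y$ has $10L<|x-y|\le L'$.

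For such an $x$, every pinned region either lies in $D(x,11L)$ or misses $D(x,L'/2)$. This is clear for discs. The boundary of an island is connected, so its seeds are all within $10L$ of $x$ or all beyond $L'$. In the second case the island cannot surround $x$, because $x$ belongs to another pinned region.

Let $X$ be a maximal set of isolated seeds at mutual distances greater than $10L$, and hence greater than $L'$. Pin the whole of $D(x,11L)$ for each $x\in X$. By Lemma 2 this can only increase $\Gamma$.

Let $H^+$ be the group in which these discs are merely required to carry constant values. It contains all real multiples of the functions $w_x$, $x\in X$. These functions are mutually $\mathcal E$-orthogonal, and $u(w_x)=0$. Decompose
$$f=f^\perp+\sum_{x\in X}t_xw_x ,$$
where $f^\perp$ belongs to the subgroup $H^\perp\subset H^+$ orthogonal to all $w_x$. Pinning means $f^\perp_x+t_x\in2\pi\mathbb Z$. Poisson summation over the $t_x$ gives $f^\perp$ the weight
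$$e^{-\mathcal E(f^\perp)/2}\prod_{x\in X}\vartheta_x(f_x^\perp),\qquad\vartheta_x(y)=\sum_{n\in\mathbb Z}e^{-n^2/2\mathcal E(w_x)}e^{iny}.\tag{7}$$

By Lemma 3, $|\vartheta_x-1|\le3M^{-\kappa}$. Split $\vartheta_x$ into the constant $1-3M^{-\kappa}$ and a nonnegative periodic remainder. Label $x$ *released* or *kept* according to which term is chosen. Given $f^\perp$, the labels are independent, and each $x$ is kept with probability at most $6M^{-\kappa}$.

Stage $j+1$ is obtained as follows. Delete the pinned regions inside each $D(x,11L)$, $x\in X$, together with their seeds. If $x$ is released, make $D(x,11L)$ a floating disc. If $x$ is kept, pin $D(x,L'/3)$ and retain $x$ as its seed. The listed properties persist, and
$$\Gamma(H_j)\le\mathbb E\big[\Gamma(H_{j+1})\,\big|\,\text{stage }j\big].\tag{8}$$

To verify Eq. (8), fix the labels. Let $H^*\subset H^\perp$ be the subgroup with $f_x\in2\pi\mathbb Z$ for all kept $x$. The periodic remainders are constant on the cosets of $H^*$. Lemma 2 therefore bounds the conditional mean of $e^{iu(f)}=e^{iu(f^\perp)}$ by $\Gamma(H^*)$. Adjoining the real multiples of the released $w_x$ does not change $\Gamma$, since they are orthogonal to $H^*$ and annihilated by $u$. The resulting group contains $H_{j+1}$, because a function constant on $D(x,L'/3)$ is orthogonal to $w_x$. A second use of Lemma 2 gives Eq. (8).

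The seeds become rare. We claim that, for nodes $y_1,\dots,y_n$ more than $5L_j$ apart and farther than $2L_J+5L_j$ from $a$ and $b$,
$$\Pr\{S_j\text{ meets every }D(y_i,L_j)\}\le\nu_j^{\,n}.\tag{9}$$
For $j=0$, every seed is a corner of a defect. The probability is then at most $(KL_0^2\varepsilon)^n$, which suffices for large $\sigma_0$.

For the induction, consider a seed of $S_{j+1}$ in $D(y_i,L')$. Either it is a kept point of $X$, or it has a partner in $S_j$ at a distance in $(10L,L']$. Cover the nodes of $D(y_i,2L')$ by $KM^2$ discs of radius $L$ centered at such nodes. The first case selects one covering disc, containing a single point of $X$. The second selects two, with centers more than $8L$ apart. The discs selected for all $i$ together satisfy the hypotheses of Eq. (9) at stage $j$. The probability at stage $j+1$ is thus at most the $n$-th power of
$$KM^{2-\kappa}\nu_j+KM^4\nu_j^2=K\big(M^{-\gamma}+M^{-1}\big)\nu_{j+1}\le\nu_{j+1}.$$
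This proves Eq. (9).

Finally consider stage $J$. By Eq. (9), except with probability $KM_J^2\nu_J$, no seed lies at a distance between $10L_J$ and $L_{J+1}$ from $a$. By Lemma 1, except with probability $(K\varepsilon)^{L_{J+1}/2}+o(1)$, no island contains $D(a,L_{J+1}/2)$. Outside these two events, every pinned region lies in $D(a,11L_J)$ or misses $D(a,L_{J+1}/2)$.

Pin $D(a,11L_J)$ and write $f=f^\perp+tw_a$ as before. Now $u(w_a)=\frac12$, and Poisson summation gives
$$\big|\langle e^{it/2}\mid f^\perp\rangle\big|\le\frac{\sum_ne^{-(n+1/2)^2/2\mathcal E(w_a)}}{\min\vartheta_a}\le3M_J^{-\kappa/4}.$$
Thus $\mathbb E\,\Gamma(H_J)\le KM_J^{-1/2}+o(1)$. Together with Eqs. (6) and (8), this proves (c) with $\gamma'=\alpha/[2(1+\alpha)^2]$.

It remains to prove (d). Here $\beta$ is small, while $\lambda$ and $z>0$ are arbitrary. Divide the nodes into boxes $B$ of side $L$, a large power of two. On each box write $\phi=\theta_B+\chi$, where $\theta_B$ is the box mean.

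Every edge lies on $L$ straight paths of length $L$. The Cauchy–Schwarz inequality therefore gives $\sum_{B\sim B'}(\theta_B-\theta_{B'})^2\le\sum_e(\nabla_e\phi)^2$. For a lower bound on $F$, we may consequently replace the action of $\phi$ by the smaller one
$$\frac1{4\beta^2}\Big[\sum_{B\sim B'}(\theta_B-\theta_{B'})^2+\sum_B\sum_{e\subset B}(\nabla_e\chi)^2\Big].$$
The fields $\chi$ in different boxes are now independent.

Let $Y(x)$ interpolate $\chi+\psi$ on the square of area $A=(L-1)^2$ spanned by a box, and let $V(x)$ be its free variance. Lower the fugacity to
$$z(x)=\frac{\zeta}{2A}e^{V(x)/2},\qquad\zeta=1/\beta ,$$
on these squares, and to zero elsewhere. Since $V\le\lambda\beta^2+K\beta^2\ln L$, this is indeed a lowering when $\beta$ is below an absolute constant and $L$ is large.

Integration over $\chi$ and $\psi$ leaves a nearest-neighbor model for $\theta$. Its site weight is $W(\theta)=\langle e^{\mathcal V}\rangle_0$, where $\mathcal V=2\int z(x)\cos(\theta+Y)\,d^2x$. We claim that
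$$e^{\zeta\cos\theta}\le W(\theta)\le Ke^{\zeta\cos\theta}.\tag{10}$$
The lower bound is Jensen's inequality. For the upper bound we use the martingale method of Ref. [17].

Write $\chi=\sqrt2\beta\int_0^\infty e^{t\Delta_B/2}d\omega_t$. Here $\Delta_B$ is the box Laplacian, and $\omega$ is Brownian motion on functions of zero mean. Reveal its increments from $t=\infty$ down to $0$, and then reveal $\psi$ along a Brownian path. If $Y'$ is the part revealed and $V'$ its variance, the conditional mean of $\mathcal V$ is
$$\frac\zeta A\int e^{V'/2}\cos(\theta+Y')\,d^2x .$$
The squared gradient of this martingale with respect to the node values is at most $K\zeta^2L^{-2}e^{\max V'}$.

The nonzero eigenvalues of $-\Delta_B$ are at least $4|k|^2/L^2$, with $0\le k_1,k_2<L$. The squared eigenfunctions are at most $4/L^2$. At time $t=\tau L^2$ this gives
$$V'\le2\beta^2\sum_{k\ne0}|k|^{-2}e^{-4\tau|k|^2}\le K\beta^2\ln(2+1/\tau).$$
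The quadratic variation due to $\chi$ is therefore at most
$$K\beta^2\zeta^2\int_0^\infty e^{-4\tau}(2+1/\tau)^{K\beta^2}d\tau\le K'$$
for small $\beta$. That due to $\psi$ is at most $K\lambda e^{\lambda\beta^2}L^{K\beta^2-2}$, which is below one for large $L$. The exponential martingale now yields Eq. (10).

The $\theta$ model, on a torus of side $n=N/L$, is reflection positive. Restricting all $|\theta_B|\le\beta$ shows that its partition function, relative to the free one, is at least $(e^\zeta/K)^{n^2}$. Call a plaquette a defect if one of its corners has $\cos\theta\le\frac12$, or one of its edges has $|\nabla\theta|\ge1$.

A reflected corner event affects a quarter of the sites, so by Eq. (10) its weight is at most $Ke^{-\zeta/8}$. A reflected edge event makes the Gaussian action at least $n^2/8\beta^2$, so its weight is at most $Ke^{-1/(16\beta^2)}$. Both are small when $T$ exceeds an absolute constant $T_0$.

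On the sea, all $\theta_B$ lie within $\pi/3$ of the same multiple of $2\pi$. Lemma 1 gives $F(\frac12(\theta_B-\theta_{B'}))\ge\frac14$ for large $N$, and by monotonicity this holds in the original gas as well. For $a\in B$ and $b\in B'$,
$$\tfrac12(\Phi_a-\Phi_b)=\tfrac12(\theta_B-\theta_{B'})+v ,$$
where $\langle v^2\rangle_0$ is bounded independently of $a$, $b$ and $N$. Eq. (3) gives $C_{ab}\ge\frac1{16}e^{-\langle v^2\rangle_0}$. This proves (d) and completes the proof of the theorem. ∎

The phase diagram can now be read off. The first-order line exists for all $0<T\le T_2=2\pi(\lambda+\frac18)/\sigma_0^2$. Choose $\lambda$ so large that $T_2>T_0$. Along this one continuous curve we then have:

| Temperature | Just below $z_c(T)$ | Just above $z_c(T)$ |
|---|---|---|
| $0<T\le T_1$ | dilute insulator | dense conductor |
| $T_0\le T\le T_2$ | dilute conductor | dense conductor |

The bound in (c) is uniform in $z$, and the lower bounds on $C_{ab}$ are monotone in $z$. The entries therefore also describe the coexisting phases, defined by the limits $z\uparrow z_c$ and $z\downarrow z_c$. For $\lambda=0$ the first row still holds at sufficiently low temperature.

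By monotonicity, an insulator remains an insulator when $T$ or $z$ is lowered. The boundary of the insulating region thus coincides with the first-order line for $T\le T_1$, and has left it by $T=T_0$. Here $T_1$ can be taken as close to $1/4$ as desired. The first-order line continues beyond the insulating region, with a density jump close to $2z_c$. This excludes the tricritical topology of Refs. [6,7] for this gas. The second row establishes the coexistence of two plasmas predicted in Refs. [5,8].

In closing, we note the limits of the result. Coexistence of two plasmas is proved for the regularization (1) with large $\lambda$. The proof does not test the numerical values obtained with a sharp momentum cutoff. Conduction is established through fractional charges, and we have not proved exponential decay of correlations. We have also not shown that $T_0$ can be lowered to $1/4$, that the insulator–conductor boundary in the dilute gas has the BKT singularity, or that the first-order line finally ends at a critical point. On the other hand, the multiscale step uses nothing about the droplets except the Peierls bound on their boundaries. It may therefore apply to other two-dimensional systems in which a BKT phase ends at a first-order transition.
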